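\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\numberwithin{equation}{section}

\subjclass[2020]{32W20, 32U05, 32Q15}
\keywords{K\"ahler manifold, geodesic, Darvas metric, contact set, Monge-Amp\`ere energy}

\begin{document}

\title{Geodesic distance without convexity of the K-energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

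\begin{abstract}
We give a short proof of the theorem of Di Nezza and Lu that a plurisubharmonic geodesic with finite entropy endpoints has constant $L^p$ speed, equal to the $d_p$ distance. The proof uses neither the K-energy nor any entropy estimate along the geodesic. It applies to all finite energy endpoints with absolutely continuous Monge-Amp\`ere measures, and their difference need not be bounded.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Any two K\"ahler potentials $u_0,u_1$ are joined by a weak geodesic $u_t$, and by Chen \cite{Chen00} and Darvas \cite{Dar15} this geodesic computes their $L^p$ distance:
\begin{equation}\label{eq: intro}
d_p^p(u_0,u_1)=\int_X|\dot u_t|^p(\omega+dd^cu_t)^n,\qquad t\in[0,1].
\end{equation}
Berndtsson \cite{Bern18} showed that along a $C^1$ geodesic the whole distribution of $\dot u_t$ with respect to $(\omega+dd^cu_t)^n$ is independent of $t$. For endpoints that are merely bounded, \eqref{eq: intro} can fail, and the left and right derivatives $\dot u_t^\pm$ can differ on a set of full Monge-Amp\`ere measure (see \cite{Dar15}, \cite{Lem21}).

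Di Nezza and Lu \cite[Theorem 1.2]{DNL21} proved \eqref{eq: intro} in big and nef classes when $u_0,u_1$ have finite entropy and $u_0-u_1$ is bounded. They extend to these classes the convexity of the K-energy, due to Berman and Berndtsson \cite{BB17}, and deduce a uniform entropy bound along the geodesic. This bound, together with a stability theorem for Monge-Amp\`ere equations, lets them pass to the limit from smooth potentials. Di Nezza, Trapani and Trusiani \cite{DTT24} followed the same route in big classes, assuming that an invariant of Fujita approximations is finite. Since the K-energy does not appear in \eqref{eq: intro}, one is led to the following

\begin{quest}
Can \eqref{eq: intro} be proved without estimating the Monge-Amp\`ere measures at intermediate times?
\end{quest}

We show that it can. Below $\theta$ is a smooth closed real $(1,1)$-form, $\theta_u^n$ is the non-pluripolar Monge-Amp\`ere measure of $u$, and absolute continuity refers to $\omega^n$.

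\begin{theorem}\label{thm: main}
Assume $\{\theta\}$ is big. Let $u_0,u_1\in\cE^1(X,\theta)$ have absolutely continuous Monge-Amp\`ere measures, and let $u_t$ be the psh geodesic joining them.
\begin{itemize}
\item[(i)] For each $t\in(0,1)$ we have $\dot u_t^-=\dot u_t^+$ almost everywhere with respect to $\theta_{u_t}^n$. The measure $(\dot u_t)_*\theta_{u_t}^n$ on $\bR$ is independent of $t\in[0,1]$. In particular so is $\int_X|\dot u_t|^p\theta_{u_t}^n$, for every $p\geq1$.
\item[(ii)] If $\{\theta\}$ is also nef and $u_0,u_1\in\cE^p(X,\theta)$, $p\geq 1$, then
\[
d_p^p(u_0,u_1)=\int_X|\dot u_t|^p\theta_{u_t}^n,\qquad\forall t\in[0,1].
\]
\end{itemize}
\end{theorem}

At $t=0,1$ the derivatives are one-sided. Finite entropy potentials satisfy the hypotheses (Section \ref{sec: entropy}), so Theorem \ref{thm: main} contains \cite[Theorem 1.2]{DNL21}.

The proof has two steps. The first treats the endpoints and rests on the following fact.

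\begin{prop}\label{prop: contact}
Assume $\{\theta\}$ is big, $u,v\in\PSH(X,\theta)$, $u\leq v$, and $\theta_v^n$ is absolutely continuous. Then
\[
{\bf 1}_{\{u=v\}}\theta_u^n={\bf 1}_{\{u=v\}}\theta_v^n.
\]
\end{prop}

This was proved by Di Nezza and Trapani \cite{DNT21} when $v$ has bounded Laplacian. For $v$ of finite entropy in a big and nef class, it is obtained in \cite{DNL21} as a consequence of the distance formula. We go in the opposite direction. The proposition is local, and a description of subsolutions due to Guedj, Lu and Zeriahi \cite{GLZ19} reduces it to a property of the Laplacian found by Ambrosio, Ponce and Rodiac \cite{APR20}. Once it is known, Darvas's argument with rooftop envelopes (see \cite{Dar17}, \cite[Lemma 3.30]{Dar19}, and \cite{Gup24} for big classes) shows that $\dot u_0$ and $\dot u_1$ have the same distribution.

The second step replaces the convexity of the K-energy. Using only that the Monge-Amp\`ere energy is monotone, and affine along geodesics, we show that \emph{every} finite energy geodesic satisfies
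\[
\int_X\dot u_1^-\theta_{u_1}^n\leq\int_X\dot u_t^-\theta_{u_t}^n\leq\int_X\dot u_t^+\theta_{u_t}^n\leq\int_X\dot u_0^+\theta_{u_0}^n,\qquad 0<t<1.
\]
By the first step the outer terms agree, hence $\dot u_t^-=\dot u_t^+$ almost everywhere. The distribution at time $t$ is then trapped between those at the endpoints. We never need to know that $\theta_{u_t}^n$ is absolutely continuous.

\section{Preliminaries}

Throughout, $\{\theta\}$ is big. We list the standard facts that we use. None of them is taken from \cite{DNL21}.

\subsection{Quasi-plurisubharmonic functions}

We set $V_\theta:=\sup\{u\in\PSH(X,\theta):u\leq0\}$ and $\vol(\theta):=\int_X\theta_{V_\theta}^n$. The class $\cE(X,\theta)$ consists of all $u\in\PSH(X,\theta)$ with $\int_X\theta_u^n=\vol(\theta)$, and $\cE^p(X,\theta)$ of those which moreover satisfy $u-V_\theta\in L^p(\theta_u^n)$. The Monge-Amp\`ere energy is
\[
E(u):=\frac1{n+1}\sum_{k=0}^n\int_X(u-V_\theta)\,\theta_u^k\wedge\theta_{V_\theta}^{n-k},\qquad u\in\cE^1(X,\theta).
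\]
By \cite{BEGZ10} and \cite[Section 2.1]{DDL3}, the set $\cE^1(X,\theta)$ is convex and contains every $\theta$-psh function lying above one of its elements. For $u,v,w\in\cE^1(X,\theta)$ we have $v-u\in L^1(\theta_w^n)$ and
\[
\int_X(v-u)\theta_v^n\leq E(v)-E(u)\leq\int_X(v-u)\theta_u^n.
\]
In particular $E$ is non-decreasing. Replacing $v$ by $(1-\e)u+\e v$ and expanding the left-hand side by multilinearity gives
\begin{equation}\label{eq: derivative}
\frac{d}{d\e}\Big|_{\e=0^+}E((1-\e)u+\e v)=\int_X(v-u)\theta_u^n.
\end{equation}

We also need the main theorem of \cite{GLZ19}, a form of Ko{\l}odziej's inequality for mixed Monge-Amp\`ere measures \cite{Kol03}. In $\bC^n$ put $dV=(dd^c|z|^2)^n$. For a positive definite hermitian matrix $H=(h_{jk})$ with $\det H=1$, put $\Delta_H:=\frac1n\sum h_{jk}\,\partial^2/\partial z_j\partial\bar z_k$. If $\f$ is bounded and psh in a domain of $\bC^n$ and $0\leq f\in L^1$, then
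\begin{equation}\label{eq: GLZ}
(dd^c\f)^n\geq f\,dV\iff\Delta_H\f\geq f^{1/n}\ \text{ as distributions, for all } H.
\end{equation}

\subsection{Quasi-plurisubharmonic envelopes}

We write $P_\theta(f)$ for the largest $\theta$-psh function below an upper semicontinuous function $f$, and $P_\theta(u,v):=P_\theta(\min(u,v))$. If $u,v\in\cE^1(X,\theta)$ then $P_\theta(u,v)\in\cE^1(X,\theta)$ by \cite{DDL1}, and by \cite[Lemma 3.7]{DDL2}
\begin{equation}\label{eq: rooftop}
\theta_{P_\theta(u,v)}^n\leq{\bf 1}_{\{P_\theta(u,v)=u\}}\theta_u^n+{\bf 1}_{\{P_\theta(u,v)=v\}}\theta_v^n.
\end{equation}
If $f$ is smooth then $P_\theta(f)-V_\theta$ is bounded and $\theta^n_{P_\theta(f)}$ is absolutely continuous (see \cite{Ber19}, \cite{DNT21}). If smooth functions $f_j$ decrease to $u\in\PSH(X,\theta)$, then so do the $P_\theta(f_j)$.

\subsection{Plurisubharmonic geodesics}\label{sec: geodesics}

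A curve $(0,1)\ni t\mapsto v_t\in\PSH(X,\theta)$ is a subgeodesic if $(x,z)\mapsto v_{\log|z|}(x)$ is psh on $X\times\{1<|z|<e\}$ with respect to the pull-back of $\theta$. The psh geodesic joining $u_0,u_1\in\cE^1(X,\theta)$ is the largest subgeodesic such that $u_t\leq(1-t)u_0+tu_1$. As subgeodesics are convex in $t$, this is the usual definition.

We have $u_t\geq P_\theta(u_0,u_1)$, hence $u_t\in\cE^1(X,\theta)$. Outside the pluripolar set $\{P_\theta(u_0,u_1)=-\infty\}$, the function $t\mapsto u_t(x)$ is finite and convex on $[0,1]$. None of our measures charges this set, and we discard it from now on. The one-sided derivatives $\dot u_t^\pm$ are monotone limits of difference quotients. In particular
\begin{equation}\label{eq: endpoints}
\dot u_0^+=\inf_{0<t<1}\frac{u_t-u_0}{t}\leq u_1-u_0\leq\sup_{0<t<1}\frac{u_1-u_t}{1-t}=\dot u_1^-,
\end{equation}
where $\dot u_0^+=-\infty$ and $\dot u_1^-=+\infty$ are allowed. We recall four standard properties.

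\begin{itemize}
\item[(G1)] For $0\leq a<b\leq1$, the geodesic joining $u_a$ to $u_b$ is $s\mapsto u_{(1-s)a+sb}$. Indeed, the former lies above the latter, and gluing it into $(u_t)$ gives a competitor in the definition of $(u_t)$.
\item[(G2)] If $u_0^j\searrow u_0$ and $u_1^j\searrow u_1$, the corresponding geodesics decrease to $u_t$. Indeed, their limit is a competitor lying above $u_t$.
\item[(G3)] The function $t\mapsto E(u_t)$ is affine on $[0,1]$ (see \cite[Section 3]{DDL1} and \cite[Section 3]{DDL3}).
\item[(G4)] For $\tau\in\bR$ we have $\inf_{0<t<1}(u_t-t\tau)=P_\theta(u_0,u_1-\tau)$, as in \cite{DR16}. Indeed, the infimum is $\theta$-psh by Kiselman's minimum principle and lies below $u_0$ and $u_1-\tau$, while $P_\theta(u_0,u_1-\tau)+t\tau$ is a competitor.
\end{itemize}

For $u,v\in\cE^p(X,\theta)$, joined by the geodesic $\gamma_t$ with $\gamma_0=u$, we set
\[
L_p(u,v):=\int_X|\dot\gamma_0^+|^p\theta_u^n\in[0,+\infty].
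\]
When $\{\theta\}$ is big and nef, $d_p$ is the distance on $\cE^p(X,\theta)$ determined by the following two properties \cite[Theorem 3.7, Definition 3.8, Proposition 3.12]{DNL20}. As in \eqref{eq: intro}, we do not divide by the volume.
\begin{itemize}
\item[(D1)] If $f,g$ are smooth then $d_p^p(P_\theta(f),P_\theta(g))=L_p(P_\theta(f),P_\theta(g))$.
\item[(D2)] If $u_j\searrow u$ in $\cE^p(X,\theta)$ then $d_p(u_j,u)\to0$.
\end{itemize}

\subsection{Finite entropy potentials}\label{sec: entropy}

The set $\Ent(X,\theta)$ consists of all $u\in\cE(X,\theta)$ such that $\theta_u^n=f\omega^n$ with $\int_Xf\log f\,\omega^n<+\infty$. It is contained in $\cE^1(X,\theta)$. To see this, assume $u\leq0$ and use Skoda's theorem to pick $\alpha>0$ with $e^{-\alpha u}\in L^1(\omega^n)$. Since $0\leq V_\theta-u\leq-u$ and $ab\leq a\log a+e^b$ for $a\geq0$, we get
\[
\alpha\int_X(V_\theta-u)\theta_u^n\leq\int_Xf\log f\,\omega^n+\int_Xe^{-\alpha u}\omega^n<+\infty.
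\]
Entropy plays no further role.

\section{Monge-Amp\`ere measures on contact sets}

We begin with the linear case. It follows from \cite[Theorem 1.1]{APR20}, but for ordered functions a blow-up argument is enough.

\begin{lemma}\label{lem: linear}
Let $u\leq v$ be bounded subharmonic functions in a domain of $\bR^m$, $m\geq2$. If $\Delta v\geq g$ with $0\leq g\in L^1_{\rm loc}$, then $\Delta u\geq{\bf 1}_{\{u=v\}}g$.
\end{lemma}

\begin{proof}
Set $w:=v-u\geq0$ and $Z:=\{w=0\}$, and let $c$ be the density of the absolutely continuous part of the measure $\Delta w$. It suffices to show that $c=0$ almost everywhere on $Z$. For then the absolutely continuous parts of the positive measures $\Delta u$ and $\Delta v$ agree on $Z$.

By Lebesgue's differentiation theorem, almost every $x\in Z$ is a density point of $Z$ and satisfies $|\Delta w-c(x)dy|(B(x,r))=o(r^m)$. Fix such an $x$, and define $w_r(y):=r^{-2}w(x+ry)$ on the unit ball $B$. As $r\to0$,
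\[
w_r\to0\ \text{ in measure},\qquad\Delta w_r\to c(x)\,dy\ \text{ in total variation}.
\]
Since $u(x)=v(x)$, Jensen's formula for $u$ and $v$ shows that the mean of $w$ on $\partial B(x,r)$ is a constant multiple of
\[
\int_0^rs^{1-m}\Delta w(B(x,s))\,ds=O(r^2).
\]
As $w\geq0$, the family $(w_r)$ is therefore bounded in $L^1(B)$.

Let $N_r$ be the Newtonian potential of ${\bf 1}_B|\Delta w_r|$, so that $\Delta N_r=|\Delta w_r|$ in $B$. The families $(N_r)$ and $(w_r+N_r)$ are subharmonic and bounded in $L^1(B)$, hence relatively compact in $L^1_{\rm loc}(B)$. So is their difference $(w_r)$. Thus $w_r\to0$ in $L^1_{\rm loc}(B)$, and $c(x)=\lim\Delta w_r=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: contact}]
The inequality $\leq$ is the usual maximum principle \cite[Lemma 4.5]{DDL5}, and is not needed below. To prove $\geq$ we work in a coordinate ball, where $\theta_v^n=f\,dV$. After adding a smooth potential of $\theta$ we may regard $u$ and $v$ as psh functions, bounded from above.

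Set $u_k:=\max(u,-k)$, $v_k:=\max(v,-k)$ and $f_k:={\bf 1}_{\{v>-k\}}f$. By definition of the non-pluripolar product, $(dd^cv_k)^n\geq f_k\,dV$. Hence $\Delta_Hv_k\geq f_k^{1/n}$ for all $H$, by \eqref{eq: GLZ}. Each $\Delta_H$ is the Laplacian in suitable linear coordinates, so Lemma \ref{lem: linear} gives $\Delta_Hu_k\geq{\bf 1}_{\{u=v\}}f_k^{1/n}$. Using \eqref{eq: GLZ} again we obtain
\[
(dd^cu_k)^n\geq{\bf 1}_{\{u=v>-k\}}f\,dV.
\]
On $\{u>-k\}$ the left-hand side equals $\theta_u^n$. We conclude by letting $k\to+\infty$.
\end{proof}

\section{Geodesic distance}

In this section $u_t$ is the psh geodesic joining $u_0,u_1\in\cE^1(X,\theta)$. We consider the distribution functions
\[
F_t^\pm(\tau):=\theta_{u_t}^n(\{\dot u_t^\pm>\tau\}),\qquad\tau\in\bR,
\]
which are right-continuous in $\tau$.

\subsection{The endpoints}

The next lemma is Darvas's argument, with Proposition \ref{prop: contact} in place of a bound on the Laplacian.

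\begin{lemma}\label{lem: endpoints}
We have $F_1^-\leq F_0^+$. Equality holds if $\theta_{u_0}^n$ and $\theta_{u_1}^n$ are absolutely continuous.
\end{lemma}

\begin{proof}
Fix $\tau\in\bR$ and set $\f:=P_\theta(u_0,u_1-\tau)$. By (G4) and \eqref{eq: endpoints},
\[
A:=\{\f=u_0\}=\{\dot u_0^+\geq\tau\},\qquad B:=\{\f=u_1-\tau\}=\{\dot u_1^-\leq\tau\}.
\]
Since $\f$ has full mass, \eqref{eq: rooftop} gives
\begin{equation}\label{eq: mass}
\vol(\theta)\leq\theta_{u_0}^n(A)+\theta_{u_1}^n(B).
\end{equation}
We have $\theta_{u_1}^n(B)=\vol(\theta)-F_1^-(\tau)$ and, for all but countably many $\tau$, $\theta_{u_0}^n(A)=F_0^+(\tau)$. The first statement follows by right-continuity.

Assume now that both measures are absolutely continuous. For all but countably many $\tau$, the set $A\cap B\subset\{u_1-u_0=\tau\}$ has zero volume. For such $\tau$, Proposition \ref{prop: contact} yields
\[
\vol(\theta)\geq\theta_\f^n(A)+\theta_\f^n(B\setminus A)\geq\theta_{u_0}^n(A)+\theta_{u_1}^n(B).
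\]
Thus \eqref{eq: mass} is an equality, and $F_1^-=F_0^+$ by right-continuity.
\end{proof}

\subsection{Intermediate times}

We now compare $u_t$ with a second geodesic. The proof resembles that of the convexity of $d_1$ in \cite{BDL17}, with convex combinations in place of the maximum.

\begin{lemma}\label{lem: convexity}
If $v_t$ is another psh geodesic in $\cE^1(X,\theta)$, then for $t\in(0,1)$
\begin{equation}\label{eq: convexity}
\int_X(v_t-u_t)\theta_{u_t}^n\leq(1-t)\int_X(v_0-u_0)\theta_{u_0}^n+t\int_X(v_1-u_1)\theta_{u_1}^n.
\end{equation}
Consequently,
\begin{equation}\label{eq: chain}
\int_X\dot u_1^-\theta_{u_1}^n\leq\int_X\dot u_t^-\theta_{u_t}^n\leq\int_X\dot u_t^+\theta_{u_t}^n\leq\int_X\dot u_0^+\theta_{u_0}^n.
\end{equation}
\end{lemma}

\begin{proof}
For $\e\in[0,1]$, the subgeodesic $w_t^\e:=(1-\e)u_t+\e v_t$ lies below the geodesic joining $w_0^\e$ to $w_1^\e$. The monotonicity of $E$ and (G3) give
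\[
E(w_t^\e)\leq(1-t)E(w_0^\e)+tE(w_1^\e),
\]
with equality at $\e=0$. Differentiating at $\e=0^+$ with \eqref{eq: derivative} proves \eqref{eq: convexity}.

Next fix $h\in(0,1)$ and take $v_t:=u_{t+h(1-t)}$, which by (G1) is the geodesic joining $u_h$ to $u_1$. Then \eqref{eq: convexity} reads
\[
\int_X\frac{u_{t+h(1-t)}-u_t}{h(1-t)}\,\theta_{u_t}^n\leq\int_X\frac{u_h-u_0}{h}\,\theta_{u_0}^n.
\]
Both quotients are integrable and decrease as $h\searrow0$, so monotone convergence gives the last inequality in \eqref{eq: chain}. Reversing time gives the first one. The middle one holds because $\dot u_t^-\leq\dot u_t^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (i)]
By Lemma \ref{lem: endpoints}, $\dot u_0^+$ and $\dot u_1^-$ have the same distribution on $[-\infty,+\infty]$ with respect to $\theta_{u_0}^n$ and $\theta_{u_1}^n$. By \eqref{eq: endpoints}, the positive part of $\dot u_0^+$ and the negative part of $\dot u_1^-$ are integrable. Hence the two outer terms in \eqref{eq: chain} are finite and equal.

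Fix $t\in(0,1)$. The two inner terms in \eqref{eq: chain} are then finite and equal too. Since $\dot u_t^-\leq\dot u_t^+$, the two derivatives agree $\theta_{u_t}^n$-almost everywhere, and so $F_t^+=F_t^-$. By (G1), the first statement of Lemma \ref{lem: endpoints} applies to the restrictions of the geodesic to $[t,1]$ and to $[0,t]$. It gives the two inequalities in
\[
F_1^-\leq F_t^+=F_t^-\leq F_0^+=F_1^-.
\]
All these distribution functions therefore coincide.
\end{proof}

If $|u_0-u_1|\leq C$, then \eqref{eq: endpoints} shows that the common distribution is supported in $[-C,C]$. In that case $\int_X|\dot u_t|^p\theta_{u_t}^n$ is finite for every $p$.

\subsection{The distance formula}

It remains to identify the constant. We move one endpoint at a time, as in \cite[Lemma 3.13]{DNL20} and in Step 1 of the proof of \cite[Theorem 4.4]{DNL21}, so that the measure stays fixed in each limit.

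\begin{proof}[Proof of Theorem \ref{thm: main} (ii)]
By part (i) it suffices to prove that $d_p^p(u_0,u_1)=L_p(u_0,u_1)$. We first claim that if $u,v\in\cE^p(X,\theta)$, and $v_j=P_\theta(g_j)\searrow v$ with $g_j$ smooth, then
\begin{equation}\label{eq: limit}
L_p(u,v_j)\to L_p(u,v).
\end{equation}
Let $\xi_j$ and $\xi$ be the initial velocities of the geodesics from $u$ to $v_j$ and to $v$. By (G2) and the expression of the initial velocity as an infimum in \eqref{eq: endpoints}, we have $\xi_j\searrow\xi$. Moreover
\[
\xi_j\leq v_j-u\leq\sup_Xg_1+V_\theta-u\in L^p(\theta_u^n).
\]
Dominated convergence for the positive parts and monotone convergence for the negative parts prove \eqref{eq: limit}.

Now choose envelopes of smooth functions $\f_j\searrow u_0$ and $\psi_k\searrow u_1$. By (D1) we have $d_p^p(\psi_k,\f_j)=L_p(\psi_k,\f_j)$. Letting $j\to+\infty$ and using (D2) and \eqref{eq: limit}, we obtain
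\[
d_p^p(\psi_k,u_0)=L_p(\psi_k,u_0)=L_p(u_0,\psi_k).
\]
The second equality follows from Lemma \ref{lem: endpoints}, since $\theta_{u_0}^n$ and $\theta_{\psi_k}^n$ are absolutely continuous. Letting $k\to+\infty$ and using (D2) and \eqref{eq: limit} once more, we get $d_p^p(u_0,u_1)=L_p(u_0,u_1)$.
\end{proof}

\begin{remark}
Nefness was used only to have a distance satisfying (D1) and (D2). The distance constructed by Gupta \cite{Gup24} in an arbitrary big class has both properties. Hence Theorem \ref{thm: main} (ii) holds for it as well, without the finiteness assumption made in \cite{DTT24}.
\end{remark}

\begin{thebibliography}{BEGZ10}

\bibitem[APR20]{APR20} L. Ambrosio, A. C. Ponce and R. Rodiac, \emph{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1810.03924.

\bibitem[Ber19]{Ber19} R. J. Berman, \emph{From Monge-Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019).

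\bibitem[BB17]{BB17} R. J. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[BDL17]{BDL17} R. J. Berman, T. Darvas and C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. \textbf{21} (2017).

\bibitem[Bern18]{Bern18} B. Berndtsson, \emph{Probability measures related to geodesics in the space of K\"ahler metrics}, arXiv:0907.1806.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010).

\bibitem[Chen00]{Chen00} X. X. Chen, \emph{The space of K\"ahler metrics}, J. Differential Geom. \textbf{56} (2000).

\bibitem[Dar15]{Dar15} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. \textbf{285} (2015).

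\bibitem[Dar17]{Dar17} T. Darvas, \emph{The Mabuchi completion of the space of K\"ahler potentials}, Amer. J. Math. \textbf{139} (2017).

\bibitem[Dar19]{Dar19} T. Darvas, \emph{Geometric pluripotential theory on K\"ahler manifolds}, Contemp. Math. \textbf{735} (2019); arXiv:1902.01982.

\bibitem[DDL18a]{DDL1} T. Darvas, E. Di Nezza and C. H. Lu, \emph{On the singularity type of full mass currents in big cohomology classes}, Compos. Math. \textbf{154} (2018).

\bibitem[DDL18b]{DDL2} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018).

\bibitem[DDL18c]{DDL3} T. Darvas, E. Di Nezza and C. H. Lu, \emph{$L^1$ metric geometry of big cohomology classes}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[DDL21]{DDL5} T. Darvas, E. Di Nezza and C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. \textbf{771} (2021).

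\bibitem[DR16]{DR16} T. Darvas and Y. A. Rubinstein, \emph{Kiselman's principle, the Dirichlet problem for the Monge-Amp\`ere equation, and rooftop obstacle problems}, J. Math. Soc. Japan \textbf{68} (2016).

\bibitem[DNL20]{DNL20} E. Di Nezza and C. H. Lu, \emph{$L^p$ metric geometry of big and nef cohomology classes}, Acta Math. Vietnam. \textbf{45} (2020); arXiv:1808.06308.

\bibitem[DNL21]{DNL21} E. Di Nezza and C. H. Lu, \emph{Geodesic distance and Monge-Amp\`ere measures on contact sets}, arXiv:2112.09627.

\bibitem[DNT21]{DNT21} E. Di Nezza and S. Trapani, \emph{Monge-Amp\`ere measures on contact sets}, Math. Res. Lett. \textbf{28} (2021); arXiv:1912.12720.

\bibitem[DTT24]{DTT24} E. Di Nezza, S. Trapani and A. Trusiani, \emph{Convexity of the Mabuchi functional in big cohomology classes}, arXiv:2410.08984.

\bibitem[GLZ19]{GLZ19} V. Guedj, C. H. Lu and A. Zeriahi, \emph{Weak subsolutions to complex Monge-Amp\`ere equations}, J. Math. Soc. Japan \textbf{71} (2019), 727--738.

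\bibitem[Gup24]{Gup24} P. Gupta, \emph{Complete geodesic metrics in big classes}, arXiv:2401.01688.

\bibitem[Ko{\l}03]{Kol03} S. Ko{\l}odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. \textbf{52} (2003).

\bibitem[Lem21]{Lem21} L. Lempert, \emph{The principle of least action in the space of K\"ahler potentials}, arXiv:2009.09949.

\end{thebibliography}

\end{document}
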